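\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{refined-algorithm}{Refined algorithm}
\newtheorem*{definition}{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cR}{\mathscr{R}}
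\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\newcommand{\tri}[3]{#1\to #2\to #3\to \Sigma #1}

\begin{document}

\title[The averaging criterion]{A short proof of the averaging criterion for t-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broomhead, Pauksztello and Ploog determined when the extension closure of finitely many aisles in a piecewise hereditary category of tame domestic type is an aisle: exactly when their refined truncation algorithm terminates, and exactly when a combinatorial condition holds on the non-regular components. We give a short proof of this theorem. The first equivalence is formal and holds in every Krull-Schmidt triangulated category. The second then reduces to two finiteness statements, and no cone has to be computed.
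\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

\noindent
A t-structure $(\sX,\sY)$ on a triangulated category $\sT$, in the sense of \cite{BBD}, is determined by its aisle $\sX$. Given finitely many t-structures, one can try to `average' them by closing the union of their aisles under extensions and direct summands. The result need not be an aisle, because truncation triangles may fail to exist. Broomhead, Pauksztello and Ploog \cite{BPP} look for these triangles with their \emph{refined truncation algorithm}, which applies the given truncation functors cyclically and discards superfluous summands after each step. Two questions arise:
\begin{itemize}
\item If the truncation triangles exist, does the algorithm find them?
\item How can one tell whether they exist?
\end{itemize}
The main theorem of \cite{BPP} answers both in tame domestic type. Our starting point is that the first question is independent of representation type.

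\begin{introtheorem}\label{thm:A}
In a Krull-Schmidt triangulated category, the extension closure of finitely many aisles is an aisle if and only if the refined algorithm terminates for every object.
\end{introtheorem}

The `if' part is \cite[Theorem 3.4]{BPP}. The converse comes from the observation that every morphism from the extension closure to the input object is annihilated after finitely many steps of the algorithm. It follows that the algorithm terminates for any object which has a right approximation by the extension closure. We use this to reprove the main theorem of \cite{BPP}, with one additional condition; Theorem~\ref{thm:main} has the full statement.

\begin{introtheorem}\label{thm:B}
For finitely many t-structures on a piecewise hereditary triangulated category of tame domestic type, the following are equivalent:
\begin{enumerate}
\item[(a)] The aisles have an extension closure which is again an aisle.
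\item[(b)] The refined algorithm terminates for every object.
\item[(c)] The combinatorial criterion of \cite{BPP} is satisfied.
\item[(d)] Each non-regular component meets one of the aisles or the intersection of the co-aisles.
\end{enumerate}
\end{introtheorem}

The proof in \cite{BPP}, which is the only earlier one we know, follows the algorithm through the Auslander-Reiten quiver. Its longest part, \cite[Section 6.3]{BPP}, bounds the lengths of truncations in a tube by building them one cone at a time. Here we never have to determine a truncation. Under condition (d), an indecomposable object either maps to only finitely many indecomposables of some co-aisle, or finitely many objects account for all maps to it from the extension closure. Either alternative gives an approximation.

We use no result of \cite{BPP}, only the textbook facts listed in Section~\ref{sec:background}, but several ideas are borrowed. The cofinality argument in Lemma~\ref{lem:algorithm}(2) is the one applied to homotopy colimits in \cite[Section 2]{BPP}; we apply it to Hom groups. Lemma~\ref{lem:increasing} and the case distinction in Proposition~\ref{prop:approx} are modelled on \cite[Sections 6.2 and 6.5]{BPP}. That aisles can be recognised by approximations goes back to Keller and Vossieck \cite{KV}; see also \cite[Proposition 1.4]{Neeman}. Stanley and van Roosmalen \cite{SvR} use this principle to classify aisles for hereditary categories. The first case of Proposition~\ref{prop:approx} is a variant of the well-known fact that, in domestic type, the perpendicular category of an indecomposable bundle is representation-finite; compare Sun's description of bounded t-structures \cite{Sun}. Sufficient conditions for averaging in general triangulated categories were given by Bondal \cite{Bondal2}.

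\section{Preliminaries}\label{sec:prelim}

\noindent
Let $\sT$ be a triangulated category with suspension $\Sigma$. Subcategories are full and closed under isomorphisms, and objects are counted up to isomorphism.

\begin{definition}
A pair $(\sX,\sY)$ of subcategories is a \emph{t-structure} if $\Sigma\sX\subseteq\sX$, $\Sigma^{-1}\sY\subseteq\sY$, $\Hom(\sX,\sY)=0$, and every $t\in\sT$ has a \emph{truncation triangle} $\tri{t_\sX}{t}{t_\sY}$ with $t_\sX\in\sX$ and $t_\sY\in\sY$. One calls $\sX$ the \emph{aisle} and $\sY$ the \emph{co-aisle}.
\end{definition}

In this situation $\sY=\sX^\perp$ and $\sX={}^\perp\sY$, so both are closed under extensions and summands.

\begin{setup}\label{set:main}
From now on $\sT$ is Krull-Schmidt, and $(\sX_i,\sY_i)$ are t-structures on $\sT$ indexed by $I=\{0,\ldots,d-1\}$. Their indices are read modulo $d$. We write $\sX^I$ for the smallest subcategory which contains all $\sX_i$ and is closed under extensions and direct summands, and we put $\sY^I=\bigcap_{i\in I}\sY_i$.
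\end{setup}

We have $\Sigma\sX^I\subseteq\sX^I$ and $(\sX^I)^\perp=\sY^I$. So $\sX^I$ is an aisle precisely when every object has a truncation triangle for the pair $(\sX^I,\sY^I)$.

A \emph{right $\sX^I$-approximation} of $t$ is a morphism $x\to t$ with $x\in\sX^I$ through which every morphism from $\sX^I$ to $t$ factors. A finite direct sum of approximations is an approximation.

We call $\alpha\colon t\to u$ \emph{left minimal} if it is non-zero onto every summand of $u$, that is, if $\pi\alpha\neq0$ for each split epimorphism $\pi\colon u\to v$ with $v\neq0$. The next lemma is standard; compare \cite[Section I.2]{ARS}.

\begin{lemma}\label{lem:minimal}
If $\alpha\colon t\to u$ is left minimal and $g\in\End(u)$ satisfies $g\alpha=\alpha$, then $g$ is invertible.
\end{lemma}

\begin{proof}
It suffices to show that $h=1-g$ lies in the radical of $\End(u)$. If it does not, then some matrix entry $\pi h\iota$ of $h$ between indecomposable summands of $u$ is invertible. Then $\pi h$ is a split epimorphism with $\pi h\alpha=0$, contradicting minimality.
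\end{proof}

\section{Termination of the algorithm and Theorem~\ref{thm:A}}\label{sec:algorithm}

\noindent
We first recall the algorithm of \cite[Section 3]{BPP}, where the objects $x_n$ and $y_n$ below are denoted by $\mathsf{RX}(t)_n$ and $\mathsf{RY}(t)_n$.

\begin{refined-algorithm}
Given $t\in\sT$, start with $y_{-1}=t$ and $\alpha_{-1}=\mathrm{id}_t$. For $n\geq0$, let $\beta_n$ be the composition of $\alpha_{n-1}\colon t\to y_{n-1}$ with the truncation map $y_{n-1}\to(y_{n-1})_{\sY_n}$. Split off summands of the target onto which $\beta_n$ is zero, until there are none left. This gives
\[
 \beta_n=\begin{pmatrix}\alpha_n\\0\end{pmatrix}\colon\ t\longrightarrow (y_{n-1})_{\sY_n}=y_n\oplus w_n
\]
with $\alpha_n$ left minimal. Complete each $\alpha_n$ to a triangle
\[
 x_n\xrightarrow{\ \xi_n\ }t\xrightarrow{\ \alpha_n\ }y_n\longrightarrow\Sigma x_n .
\]
Thus $y_n\in\sY_n$ for $n\geq0$, and truncation followed by projection is a map $f_n\colon y_{n-1}\to y_n$ with $f_n\alpha_{n-1}=\alpha_n$. The algorithm \emph{terminates for $t$} if $f_n$ is an isomorphism for all $n\gg0$.
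\end{refined-algorithm}

\begin{lemma}\label{lem:algorithm}
For every $t\in\sT$ the following hold.
\begin{enumerate}
\item All the objects $x_n$ lie in $\sX^I$.
\item If $a\colon x\to t$ is a morphism with $x\in\sX^I$, then $\alpha_na=0$ for all $n\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction, starting from $x_{-1}=0$. By the octahedral axiom, the cocone of $\beta_n$ is an extension of $(y_{n-1})_{\sX_n}$ by $x_{n-1}$, so it lies in $\sX^I$. This cocone is $x_n\oplus\Sigma^{-1}w_n$, and $\sX^I$ is closed under summands.

(2) Put $F=\varinjlim\Hom(-,y_n)$, the colimit being taken along the maps $f_n$. Filtered colimits of abelian groups are exact, so $F$ is a cohomological functor. It vanishes on each $\sX_i$, because $y_n\in\sY_i$ for infinitely many $n$. Hence it vanishes on $\sX^I$. In particular, the class of $a\in\Hom(x,y_{-1})$ in $F(x)$ is zero, which is the assertion.
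\end{proof}

Theorem~\ref{thm:A} follows from a statement about one object at a time.

\begin{theorem}\label{thm:termination}
For an object $t\in\sT$, the following are equivalent:
\begin{enumerate}
\item[(i)] The refined algorithm terminates for $t$.
\item[(ii)] There is a triangle $\tri{x}{t}{y}$ with $x\in\sX^I$ and $y\in\sY^I$.
\item[(iii)] There is a right $\sX^I$-approximation of $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii): For large $n$ we have $y_n\cong y_{n+1}\cong\cdots\cong y_{n+d-1}$, so $y_n\in\sY^I$. Moreover $x_n\in\sX^I$ by Lemma~\ref{lem:algorithm}(1).

(ii)$\implies$(iii): The map $x\to t$ is an approximation because $\Hom(\sX^I,y)=0$.

(iii)$\implies$(i): Apply Lemma~\ref{lem:algorithm}(2) to an approximation. It shows that, for all large $n$, the map $\alpha_n$ annihilates \emph{every} morphism from $\sX^I$ to $t$. In particular $\alpha_n\xi_{n+1}=0$, so $\alpha_n=g\alpha_{n+1}$ for some $g\colon y_{n+1}\to y_n$. We also have $\alpha_{n+1}=f_{n+1}\alpha_n$. By Lemma~\ref{lem:minimal}, both $gf_{n+1}$ and $f_{n+1}g$ are invertible, and hence so is $f_{n+1}$.
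\end{proof}

We shall obtain approximations from the following two sources.

\begin{lemma}\label{lem:finite}
Suppose that $\sT$ is linear over a field $\kk$, with finite-dimensional Hom spaces. An object $t$ has a right $\sX^I$-approximation in each of the following cases.
\begin{enumerate}
\item For some $i\in I$, only finitely many indecomposables $y\in\sY_i$ have $\Hom(t,y)\neq0$.
\item There is a finite set $\sS\subseteq\sX^I$ such that every non-zero morphism from an indecomposable of $\sX^I$ to $t$ factors through a member of $\sS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u$ be the direct sum of these indecomposables. The maps $t\to u$ which factor through $\alpha_n$ form a subspace $V_n\subseteq\Hom(t,u)$, and $V_0\supseteq V_1\supseteq\cdots$. Choose $n\geq0$ with $n\equiv i \bmod d$ such that $V_m=V_n$ for all $m\geq n$. Since $y_n\in\sY_i$ and $\alpha_n$ is left minimal, each indecomposable summand of $y_n$ is a summand of $u$. The components of $\alpha_n$ can thus be regarded as elements of $V_n=V_m$, so $\alpha_n$ factors through $\alpha_m$ for all $m\geq n$. By Lemma~\ref{lem:algorithm}(2), $\alpha_n$ annihilates every morphism from $\sX^I$ to $t$. Hence $\xi_n$ is an approximation.

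(2) The evaluation map $\bigoplus_{x\in\sS}\Hom(x,t)\otimes_\kk x\to t$ is an approximation.
\end{proof}

In Dynkin type, condition (1) holds for every object, which recovers \cite[Proposition 5.1]{BPP}.

\section{Piecewise hereditary categories of tame domestic type}\label{sec:background}

\noindent
In the remainder, $\kk$ is an algebraically closed field and $\sT$ is piecewise hereditary of tame domestic type. This means that $\sT\cong\Db(\kk Q)$ for an acyclic extended Dynkin quiver $Q$. Equivalently, $\sT\cong\Db(\sH)$, where $\sH=\coh(\IX)$ for a domestic weighted projective line $\IX$. We work with the second description.

\subsection{Structure of the derived category}
The following facts are standard; see \cite{GL}, \cite{Happel} and \cite{Lenzing}. We write $\tau$ for the Auslander-Reiten translation and $D$ for the $\kk$-dual.

\begin{itemize}
\item[(H1)] The category $\sH$ is hereditary, with finite-dimensional Hom spaces and Serre duality $\Ext^1(a,b)\cong D\Hom(b,\tau a)$. Each $t\in\sT$ is isomorphic to $\bigoplus_m\Sigma^{-m}H^m(t)$, and $\Hom(\sH,\Sigma^m\sH)=0$ for $m\neq0,1$.

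\item[(H2)] The indecomposables of $\sH$ are divided into the set $\cN$ of bundles and the set $\cR$ of sheaves of finite length, and $\Hom(\cR,\cN)=0$. The non-regular components of the Auslander-Reiten quiver of $\sT$ are the $\Sigma^m\cN$ for $m\in\IZ$.

\item[(H3)] The component $\cN$ has shape $\IZ Q$. It is partially ordered by setting $p\leq q$ if there is a path from $p$ to $q$, and $\Hom(p,q)\neq0$ implies $p\leq q$. For any $p,q\in\cN$ we have $\Hom(p,\tau^{-n}q)\neq0$ for $n\gg0$.

\item[(H4)] The objects of $\cR$ are uniserial. For each simple sheaf $s$ and each $m\geq1$, exactly one of them, denoted by $s[m]$, has top $s$ and length $m$. Its composition factors are $s,\tau s,\ldots,\tau^{m-1}s$. The $\tau$-orbits of simple sheaves, which are the mouths of the tubes, are finite, and all but finitely many have one element. Each $p\in\cN$ has a non-zero map to some member of each orbit.
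\end{itemize}

The last assertion of (H3) is the fact that almost all indecomposable postprojective modules are sincere \cite[Proposition IX.5.6]{ASS}, applied to the hereditary algebra given by a slice through $p$.

\subsection{Morphisms to and from bundles}
Label the vertices of $\cN=\IZ Q$ by pairs $(n,v)$, so that $\tau^{-1}(n,v)=(n+1,v)$ and no arrow decreases $n$. A statement holds \emph{far to the right} (respectively \emph{far to the left}) if it holds for all vertices with $n$ sufficiently large (respectively small). A bounded range of $n$ contains only finitely many vertices. In particular, $n$ tends to $+\infty$ along any infinite strictly increasing sequence in $\cN$.

\begin{lemma}\label{lem:homs}
Let $p\in\cN$ and $t\in\cN\cup\cR$.
\begin{enumerate}
\item For $q\in\cN$ far to the right, $\Hom(p,q)\neq0$.
\item For $q\in\cN$ far to the left, $\Ext^1(p,q)\neq0$ and $\Hom(t,q)=0$.
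\item For all but finitely many $r\in\cR$, both $\Hom(p,r)$ and $\Ext^1(r,p)$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\cN$ has finitely many $\tau$-orbits, (1) and (2) follow from (H2), (H3) and the isomorphism $\Ext^1(p,\tau^nq)\cong D\Hom(q,\tau^{1-n}p)$.

For (3), Serre duality and (H2) give $\Ext^1(p,\cR)=0$, so $\Hom(p,-)$ is exact on sheaves of finite length. By (H4), all but finitely many $r\in\cR$ have a whole $\tau$-orbit among their composition factors. For such $r$, we get $\Hom(p,r)\neq0$ and $\Ext^1(r,p)\cong D\Hom(p,\tau r)\neq0$.
\end{proof}

\section{The criterion on non-regular components and Theorem~\ref{thm:B}}\label{sec:criterion}

\noindent
Here is the precise form of Theorem~\ref{thm:B}. The equivalence of (a), (b) and (c) is \cite[Theorem~6.1]{BPP}.

\begin{theorem}\label{thm:main}
Let $(\sX_i,\sY_i)_{i\in I}$ be finitely many t-structures on a piecewise hereditary triangulated category $\sT$ of tame domestic type. The following are equivalent:
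\begin{enumerate}
\item[(a)] The pair $(\sX^I,\sY^I)$ is a t-structure.
\item[(b)] The refined algorithm terminates for every $t\in\sT$.
\item[(c)] If a non-regular component contains, for each $i\in I$, an infinite strictly increasing sequence of objects of $\sY_i$, then it contains such a sequence of objects of $\sY^I$.
\item[(d)] Every non-regular component contains an object of some $\sX_i$ or an object of $\sY^I$.
\end{enumerate}
\end{theorem}

We state the preparatory results for the component $\cN$. They apply equally to $\Sigma^m\cN$, on replacing the heart $\sH$ by $\Sigma^m\sH$.

\subsection{Aisles which avoid a non-regular component}
By (H1) and (H2), a subcategory $\sX$ which is closed under summands is disjoint from $\cN$ if and only if $H^0(x)$ has finite length for all $x\in\sX$.

\begin{lemma}\label{lem:avoid}
If every $\sX_i$ is disjoint from $\cN$, then so is $\sX^I$.
\end{lemma}

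\begin{proof}
As $H^0$ is cohomological, the objects $x$ for which $H^0(x)$ has finite length form a subcategory closed under extensions and summands.
\end{proof}

\begin{lemma}\label{lem:increasing}
Let $(\sX,\sY)$ be a t-structure on $\sT$. Then $\sY\cap\cN$ contains an infinite strictly increasing sequence if and only if $\sX\cap\cN=\varnothing$.
\end{lemma}

\begin{proof}
Given such a sequence, each $p\in\cN$ has a non-zero map to one of its terms by Lemma~\ref{lem:homs}(1), so $p\notin\sX$.

Conversely, suppose that $\sX\cap\cN=\varnothing$ and let $p\in\cN$. In the exact sequence $H^0(p_\sX)\to p\to H^0(p_\sY)$ the first term has finite length, so the first map vanishes and the second is injective. Since $p$ does not have finite length, it maps non-trivially to a summand $q\in\cN$ of $H^0(p_\sY)$. Thus $q\in\sY\cap\cN$ and $q\geq p$. Repeating this with $\tau^{-1}q>q$ in place of $p$, and so on, produces the sequence.
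\end{proof}

\subsection{Existence of approximations}

\begin{proposition}\label{prop:approx}
If $\cN$ meets some $\sX_i$ or meets $\sY^I$, then every $t\in\cN\cup\cR$ has a right $\sX^I$-approximation.
\end{proposition}

\begin{proof}
\emph{Case 1. Some $\sX_i$ contains an object $p\in\cN$.}
We check the condition of Lemma~\ref{lem:finite}(1). Let $y\in\sY_i$ be indecomposable with $\Hom(t,y)\neq0$. By (H1), $y=z$ or $y=\Sigma z$ for some $z\in\cN\cup\cR$. Both $p$ and $\Sigma p$ lie in $\sX_i$, so $\Hom(p,z)=0$ in either case. By Lemma~\ref{lem:homs}, this leaves finitely many $z\in\cR$, and it rules out the $z\in\cN$ far to the right. The same lemma rules out the $z\in\cN$ far to the left: if $y=z$ then $\Hom(t,z)\neq0$, and if $y=\Sigma z$ then $\Ext^1(p,z)=\Hom(p,y)=0$. Hence there are only finitely many such $y$.

\smallskip\noindent
\emph{Case 2. No $\sX_i$ meets $\cN$, and there is an object $q\in\sY^I\cap\cN$.}
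We construct a set $\sS$ as in Lemma~\ref{lem:finite}(2). By Lemma~\ref{lem:avoid}, $\sX^I$ is disjoint from $\cN$. Being closed under $\Sigma$, it is also disjoint from $\Sigma^{-1}\cN$. So if $a\colon x\to t$ is non-zero and $x\in\sX^I$ is indecomposable, then $x\in\Sigma^{-1}\cR\cup\cR$ by (H1).

If $x=\Sigma^{-1}r$ with $r\in\cR$, then $\Ext^1(r,q)=\Hom(x,q)=0$. By Lemma~\ref{lem:homs}(3) there are finitely many such $x$, and we put them all into $\sS$.

If $x=s[m]\in\cR$, then $t\in\cR$ by (H2), and $s$ is a composition factor of $t$. Let $\ell$ be the length of $t$. For each of the finitely many composition factors $s$ of $t$, we add to $\sS$ all objects $s[n]\in\sX^I$ with $n<\ell$, and also the shortest object $s[n_s]\in\sX^I$ with $n_s\geq\ell$, if there is one. Now either $x\in\sS$, or $m>n_s\geq\ell$. In the latter case $a$ factors through the quotient $s[n_s]$ of $x$, because $x$ is uniserial and the image of $a$ has length at most $\ell$.
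\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(a)$\iff$(b): This holds by Theorem~\ref{thm:termination}.

(a)$\implies$(c): Suppose that every $\sY_i$ has an infinite strictly increasing sequence in a given non-regular component. By Lemma~\ref{lem:increasing}, no $\sX_i$ meets this component, and by Lemma~\ref{lem:avoid}, neither does $\sX^I$. Now apply Lemma~\ref{lem:increasing} to the t-structure $(\sX^I,\sY^I)$.

(c)$\implies$(d): A non-regular component which meets no $\sX_i$ satisfies the hypothesis of (c), by Lemma~\ref{lem:increasing}. Hence it meets $\sY^I$.

(d)$\implies$(b): By Proposition~\ref{prop:approx}, applied to all the hearts $\Sigma^m\sH$, every indecomposable object has a right $\sX^I$-approximation. Taking direct sums, so does every object. Theorem~\ref{thm:termination} now gives termination.
\end{proof}

\section{Two examples}

\noindent
Nothing above depends on this section. Both examples use that the thick subcategory generated by an exceptional sequence is admissible \cite{Bondal1}, and so is both an aisle and a co-aisle. The first is a variant of \cite[Example 5.2]{BPP}.

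\begin{example}
Let $s_0,s_1$ be the simple sheaves of a tube of rank two, and let $\sX_i$ be the thick subcategory generated by $s_i$. Neither aisle meets $\cN$. By (H4) and Serre duality, $\Ext^1(s_0\oplus s_1,q)\neq0$ for all $q\in\cN$, so $\sY^I$ does not meet $\cN$ either. Thus (d) fails, and $\sX^I$ is not an aisle.
\end{example}

In \cite{BPP}, the map $\alpha_n$ is required to be non-zero onto every summand. The second example shows that this has to be taken literally, as we have done. If one tested only the projections of an arbitrarily chosen decomposition, then (c) would not imply (b).

\begin{example}
Take a tube of rank six, with simple sheaves $s_k$ for $k\in\IZ/6$ and $\tau s_k=s_{k-1}$. Put $y=s_0\oplus s_2\oplus s_4$ and $e_j=s_{2j+3}[4]$ for $j\in\IZ/3$. Let $\sY_j$ be the thick subcategory generated by the exceptional sequence $(s_0,s_2,s_4,e_j)$. A line bundle which maps onto $s_{2j+5}$ lies in $\sX_j={}^\perp\sY_j$ together with all its shifts, so (d) and (c) hold.

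Truncation to $\sY_{j+1}$ fixes $y$ and sends $e_j$ to $D\Hom^\bullet(e_j,e_{j+1})\otimes e_{j+1}$, which has $e_{j+1}$ as a summand. Start with $t=y\oplus e_0$. Whenever the projection onto the new summand $e_j$ vanishes on $t$, change the decomposition by adding to this projection a non-zero map $y\to e_j$. The modified projection is non-zero on $t$. With these choices the summands $e_0,e_1,e_2,e_0,\ldots$ are never discarded, and the process does not stop.
\end{example}

\begin{thebibliography}{BBD}

\bibitem[ASS]{ASS} I.~Assem, D.~Simson, A.~Skowro\'nski: \emph{Elements of the representation theory of associative algebras, Vol.~1}, London Math. Soc. Student Texts 65, Cambridge University Press (2006).

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten, S.~O.~Smal\o: \emph{Representation theory of Artin algebras}, Cambridge Stud. Adv. Math. 36, Cambridge University Press (1995).

\bibitem[BBD]{BBD} A.~A.~Beilinson, J.~Bernstein, P.~Deligne: \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

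\bibitem[Bo1]{Bondal1} A.~I.~Bondal: \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990), 23--42.

\bibitem[Bo2]{Bondal2} A.~I.~Bondal: \emph{Operations on t-structures and perverse coherent sheaves}, \texttt{arXiv:1308.2549}.

\bibitem[BPP]{BPP} N.~Broomhead, D.~Pauksztello, D.~Ploog: \emph{Averaging t-structures and extension closure of aisles}, J. Algebra 394 (2013), 51--78, \texttt{arXiv:1208.5691}. Numbering refers to the preprint.

\bibitem[GL]{GL} W.~Geigle, H.~Lenzing: \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer (1987), 265--297.

\bibitem[Ha]{Happel} D.~Happel: \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press (1988).

\bibitem[KV]{KV} B.~Keller, D.~Vossieck: \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A 40 (1988), 239--253.

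\bibitem[Le]{Lenzing} H.~Lenzing: \emph{Hereditary categories}, in Handbook of tilting theory, London Math. Soc. Lecture Note Ser. 332, Cambridge University Press (2007), 105--146.

\bibitem[Ne]{Neeman} A.~Neeman: \emph{Some adjoints in homotopy categories}, Ann. of Math. 171 (2010), 2143--2155.

\bibitem[SvR]{SvR} D.~Stanley, A.-C.~van Roosmalen: \emph{$t$-structures for hereditary categories}, \texttt{arXiv:1202.4803}.

\bibitem[Su]{Sun} C.~Sun: \emph{Bounded t-structures on the bounded derived category of coherent sheaves over a weighted projective line}, \texttt{arXiv:1708.05274}.

\end{thebibliography}

\end{document}
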